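\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\P{\mathcal{P}}
\def\F{\mathcal{F}}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\sP{\mathsf P}
\def\sQ{\mathsf Q}
\def\sR{\mathsf R}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\one{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Optimal rates in the mean-field limit for $\lambda$-convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of the mean-field limit for diffusions with $\lambda$-convex potentials and a doubling interaction, the setting in which Carrillo, Delgadino and Pavliotis proved convergence without a rate. Suppose that the interaction potential grows at most like $|x|^p$. We find the optimal rate of the normalized Wasserstein distance under each moment assumption on the initial law. Its square is $O(1/N)$ given a moment of order $4-4/p$, while finite free energy alone allows arbitrarily slow convergence. Given a moment of order $2p$, the $k$-particle marginals converge at the optimal rate $k^2/N^2$ in squared Wasserstein distance and in reversed relative entropy, and the exponent $2p$ cannot be lowered in this statement. With more moments the same rate holds for the usual relative entropy. The force may be superlinear and discontinuous, and no smallness, exponential moment or functional inequality is assumed.
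\end{abstract}

\maketitle

\section{Introduction}
This paper is about the speed at which the particle system
\begin{equation}\label{eq:sde}
dX^i_t=-\nabla V(X^i_t)\,dt-\frac1N\sum_{j\ne i}\nabla H(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad i=1,\dots,N,
\end{equation}
driven by independent Brownian motions in a domain $\Omega\subset\R^d$, approaches the McKean--Vlasov equation
\begin{equation}\label{eq:mve}
\partial_t\rho=\nabla\cdot\big((\nabla V+\nabla H*\rho)\rho\big)+\Delta\rho
\end{equation}
with no-flux boundary conditions. The set $\Omega$ is closed and convex with nonempty interior. The confinement $V$ is lower semicontinuous on $\Omega$, finite in its interior, bounded below and $\lambda$-convex. The interaction $H:\R^d\to\R$ is even, bounded below and $\lambda$-convex. We may take $V,H\ge0$ and $\lambda\le0$. We assume the doubling condition
\begin{equation}\label{eq:doubling}
H(x+y)\le C\big(1+H(x)+H(y)\big),\qquad x,y\in\R^d.
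\end{equation}
Iterating it shows that $H$ has polynomial growth, and we fix $p\ge2$ such that
\begin{equation}\label{eq:growth}
H(x)\le C(1+|x|^p).
\end{equation}

Both evolutions are understood as gradient flows for the $2$-Wasserstein distance $d_2$. The law $\mu^N(t)$ of \eqref{eq:sde} is the gradient flow of
\[
\F^N[\mu]=\int W^N d\mu+\int\mu\log\mu,\qquad W^N(x)=\sum_iV(x_i)+\frac1{2N}\sum_{i\ne j}H(x_i-x_j),
\]
and the solution $\rho_t=S_t\rho_0$ of \eqref{eq:mve} is the gradient flow of
\[
\F^{MF}[\rho]=\int V d\rho+\frac12\iint H(x-y)\,d\rho(x)\,d\rho(y)+\int\rho\log\rho .
\]
Carrillo, Delgadino and Pavliotis \cite[Theorem 1]{CDP} proved by $\Gamma$-convergence that, for $\Pi\in\P_2(\P_2(\Omega))$,
\begin{equation}\label{eq:CDP}
\frac1Nd_2^2\Big(\mu^N_0,\int\rho^{\otimes N}d\Pi\Big)\to0\quad\Longrightarrow\quad
\sup_{t\le T}\frac1Nd_2^2\Big(\mu^N(t),\int(S_t\rho)^{\otimes N}d\Pi\Big)\to0,
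\end{equation}
provided that the $\mu_0^N$ are symmetric and $\sup_N\F^N[\mu_0^N]/N<\infty$. For $\Pi=\delta_{\rho_0}$ they deduced that the first marginal converges to $\rho_t$. We find the optimal rate in both conclusions. Throughout, $T>0$ is fixed.

\begin{theorem}\label{thm:global}
For all $\rho_0\in\P_2(\Omega)$, $N\ge1$ and $\mu_0^N\in\P_2(\Omega^N)$,
\begin{equation}\label{eq:global}
\sup_{t\le T}\frac{d_2^2(\mu^N(t),\rho_t^{\otimes N})}N\le C\left(\frac{d_2^2(\mu^N_0,\rho_0^{\otimes N})+1}N+\int\min\Big\{|x|^2,\frac{|x|^{4-4/p}}N\Big\}\,d\rho_0\right),
\end{equation}
where $C$ depends only on $\Omega,V,H,p,T$ and a bound for the second moment of $\rho_0$. In particular, let $\mu_0^N=\rho_0^{\otimes N}$ and let $\rho_0$ have a finite moment of order $m\ge2$. Then the left-hand side is $O(1/N)$ if $m\ge4-4/p$, and otherwise it is
\begin{equation}\label{eq:gamma}
o(N^{-\gamma}),\qquad\gamma=\frac{p(m-2)}{2(p-2)}.
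\end{equation}
Moreover, \eqref{eq:CDP} holds without any assumption on the free energy.
\end{theorem}

Our main result concerns the marginal $\mu^N_k(t)$ of $k$ particles. We write $\Ent(\mu\,|\,\nu)$ for the relative entropy.

\begin{theorem}\label{thm:local}
Let $\rho_0\in\P_2(\Omega)$ have a finite moment of order $2p$, and let $\mu_0^N=\rho_0^{\otimes N}$. There is $C=C(\Omega,V,H,p,T,\rho_0)$ such that, for all $1\le k\le N$ and $t\le T$,
\begin{equation}\label{eq:local}
d_2^2\big(\mu^N_k(t),\rho_t^{\otimes k}\big)+\Ent\big(\rho_t^{\otimes k}\,|\,\mu^N_k(t)\big)\le C\frac{k^2}{N^2}.
\end{equation}
In particular $\|\mu_k^N(t)-\rho_t^{\otimes k}\|_{TV}\le Ck/N$. If $\rho_0$ has a finite moment of order $4p(p-1)$, then also
\begin{equation}\label{eq:forward}
\Ent\big(\mu^N_k(t)\,|\,\rho_t^{\otimes k}\big)\le C\frac{k^2}{N^2}.
\end{equation}
\end{theorem}

These rates and hypotheses are sharp in the following sense.

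\begin{theorem}\label{thm:sharp}
Let $V=0$ and $\mu_0^N=\rho_0^{\otimes N}$.
\begin{itemize}
\item[(a)] For $\Omega=\R$, $H(x)=x^2/2$ and standard Gaussian $\rho_0$, each of the three quantities in \eqref{eq:local} and \eqref{eq:forward} is at least $ck^2/N^2$ at time $T$.
\item[(b)] For every $p>2$ there is a convex $H$ satisfying \eqref{eq:doubling} and \eqref{eq:growth} with the following property, $\Omega$ being a half-plane. Given $2\le m<4-4/p$ and positive numbers $\delta_N\to0$, there is $\rho_0$ with finite free energy and finite moment of order $m$ such that
\[
\limsup_{N\to\infty}\ \frac{N^\gamma}{\delta_N}\,\sup_{t\le T}\frac{d_2^2(\mu^N(t),\rho_t^{\otimes N})}N=\infty .
\]
\item[(c)] For every $p\ge2$ and $2\le m<2p$ there are a convex $H$ on $\Omega=\R^2$ with $|x|^p\le H\le C|x|^p$, and $\rho_0$ with finite moment of order $m$, such that $N^2\sup_{t\le T}\Ent(\rho_t\,|\,\mu_1^N(t))$ is unbounded. If $p=2$, then $N^2\sup_{t\le T}d_2^2(\mu_1^N(t),\rho_t)$ is unbounded too.
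\item[(d)] If \eqref{eq:doubling} and \eqref{eq:growth} are dropped, there is an even convex $H:\R\to[0,\infty)$ such that $Nd_2(\mu_1^N(T),\rho_T)$ is unbounded for $\Omega=\R$ and $\rho_0=\delta_0$.
\end{itemize}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item By (b) with $m=2$, the hypotheses of \cite{CDP} imply no rate at all. On the other hand, a fourth moment gives the rate $1/N$ in Theorem~\ref{thm:global} for every doubling potential.
\item The results cover the granular media potential $|x|^3$, the double well $(1-|x|^2)^2$, anisotropic potentials and potentials with kinks. The growth of $V$ is unrestricted. If $\Omega$ is bounded, one can modify $H$ outside $\Omega-\Omega$, so that \eqref{eq:doubling} is no restriction, and all moment conditions hold automatically.
\item The entropy bounds are proved for laws of trajectories when the forces are Lipschitz, with constants independent of the Lipschitz constants. We do not claim that the exponent $4p(p-1)$ is optimal, nor that $2p$ is optimal for the Wasserstein term alone when $p>2$. All constants depend on $T$.
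\end{itemize}
\end{remark}

Let us compare these statements with earlier work. Besides \cite{CDP}, gradient flows were used to prove qualitative propagation of chaos by Berman and \"Onnheim \cite{BO}. The bound $d_2(\mu^N(t),\rho_t^{\otimes N})=O(1)$ comes from synchronous coupling \cite{Szn}. For locally Lipschitz forces of polynomial growth it is known under moment conditions that grow with $p$, see \cite{Mal,CGM,SNKR,Mia}. For instance, \cite{Mia} asks for a moment of order $2(p-1)^2$. Theorem~\ref{thm:global} uses the same coupling. Its new ingredient is a regularization estimate for the force, which leads to the exact exponents.

Such global bounds give only $k/N$ in place of $k^2/N^2$ in \eqref{eq:local}. The rate $k^2/N^2$ was discovered by Lacker \cite{Lac}, who also considered the reversed entropy and showed optimality by a Gaussian example; part (a) is a version of that example. His method, based on the BBGKY hierarchy, has been extended to uniform-in-time bounds \cite{LLF}, stronger distances \cite{HR}, some singular kernels \cite{Wang} and non-pairwise interactions with bounded derivatives \cite{AL}. The main theorem of \cite{Lac} requires $y\mapsto\nabla H(x-y)$ to be sub-Gaussian under $\rho_t$ uniformly in $x$, which already fails for $H=|x|^4$. For forces of polynomial growth, the closest result that we know is due to Miannay \cite{Mia}. For smooth potentials in the uniformly convex regime and initial data satisfying a logarithmic Sobolev inequality, he proves $\Ent(\mu^N(t)\,|\,\rho_t^{\otimes N})\le C(\log N)^{p-1}$ uniformly in time. He removes the logarithm when $d=1$ or $\nabla H$ is Lipschitz, and points out a gap in the proof of the $O(1)$ bound stated in \cite{Mal}. On bounded time intervals, \eqref{eq:forward} gives the $O(1)$ bound in every dimension, together with the sharp bound for every marginal.

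Our proof of Theorem~\ref{thm:local} does not use the hierarchy. We decouple $k$ particles from the rest by a Girsanov transformation. Partial transformations of this kind were used for qualitative results by Jabir, Talay and Toma\v sevi\'c \cite{JTT}, and the idea is close to the cavity method of statistical physics. The density has the form $1+M+O(k/N)$ with a martingale $M$ of size $\sqrt{k/N}$. Integrating out the other particles reduces $M$ to size $k/N$, provided that their force field has fluctuations of order $N^{-1/2}$ and bias of order $N^{-1}$. We prove these two bounds by the same comparison with $k=1$. Convexity allows us to dominate the interacting particles by independent random variables, and this replaces exponential integrability.

Section~\ref{sec:prelim} reduces the proofs to regular potentials, and Section~\ref{sec:convex} contains the pathwise bounds that follow from convexity. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global}. Sections~\ref{sec:cavity} and~\ref{sec:fluct} treat the decoupling and the force field. Theorems~\ref{thm:local} and~\ref{thm:sharp} are proved in Sections~\ref{sec:local} and~\ref{sec:examples}.

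\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and gradient flows}
We write $\jp x=(1+|x|^2)^{1/2}$ and $\nu(f)=\int f\,d\nu$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. We extend $V$ by $+\infty$ outside $\Omega$.

Since $\frac1{2N}\sum_{i,j}|a_i-a_j|^2\le\sum_i|a_i|^2$, the function $W^N$ is $2\lambda$-convex. Likewise, both free energies are $2\lambda$-convex along generalized geodesics \cite[Section 9.3]{AGS}. Let $\F$ be either of them. The closure of its domain is $\P_2(\Omega^N)$, respectively $\P_2(\Omega)$. By \cite[Theorems 4.0.4 and 11.2.1]{AGS} and \cite[Section 3]{MS}, each $u_0$ in this closure is the starting point of a unique continuous curve such that
\begin{equation}\label{eq:EVI}
\tfrac12d_2^2(u_t,\nu)-\tfrac12d_2^2(u_s,\nu)\le\int_s^t\big(\F[\nu]-\F[u_{t'}]-\lambda d_2^2(u_{t'},\nu)\big)\,dt'
\end{equation}
for $0\le s<t$ and all $\nu$ in the domain of $\F$. This curve is locally Lipschitz on $(0,\infty)$. If $|\dot u|$ is its metric derivative and $\tilde u$ is a second such curve, then
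\begin{equation}\label{eq:contr}
\F[u_s]-\F[u_t]=\int_s^t|\dot u|^2\quad(0<s<t),\qquad d_2(u_t,\tilde u_t)\le e^{-2\lambda t}d_2(u_0,\tilde u_0).
\end{equation}
For data in the closure of the domain, these facts do not use \eqref{eq:doubling}. They remain true for potentials bounded below by $-C\jp x^2$, and for lower semicontinuous $H$ that take the value $+\infty$ but are finite near $0$.

\subsection{Reduction to regular potentials}
For $0<\e\le1$ define
\[
V^\e(x)=\inf_y\Big\{V(y)-\frac\lambda2|y|^2+\frac{|x-y|^2}{2\e}\Big\}+\frac\lambda2|x|^2,
\]
and define $H^\e$ in the same way. These functions are $\lambda$-convex on $\R^d$, have globally Lipschitz gradients, and increase to $V$ and $H$ as $\e\downarrow0$. The next lemma is a standard form of stability, see \cite{ASZ} for related results. It does not use \eqref{eq:doubling} either.

\begin{lemma}\label{lem:stab}
Let $V_n,H_n$ be lower semicontinuous and $\lambda$-convex, with $H_n$ even, $V^{\e_n}\le V_n\le V$, $H^{\e_n}\le H_n\le H$ and $\e_n\to0$. Let $u^n$ be the flows of the corresponding functionals $\F_n$, started from a point $u_0$ in the closure of the domain of $\F$. If the fourth moments of $u^n_t$ are bounded uniformly in $n$ and $t\le T$, then $\sup_{t\le T}d_2(u^n_t,u_t)\to0$.
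\end{lemma}
\begin{proof}
We have $\F_n\le\F$ and $\F_n[u^n_t]\ge-C$. Hence \eqref{eq:EVI} gives $d_2(u_t^n,u_0)\le2d_2(u_0,\nu)+C_\nu\sqrt t$ for every $\nu$ in the domain of $\F$. The curves are thus equicontinuous at $0$, and on $[0,T]$ by \eqref{eq:contr}. They take values in a $d_2$-compact set. Let $\bar u$ be a uniform limit of a subsequence. The functionals associated with $(V^\e,H^\e)$ are lower semicontinuous and increase to $\F$, so $\liminf\F_n[u_t^n]\ge\F[\bar u_t]$. By Fatou's lemma $\bar u$ satisfies \eqref{eq:EVI}, and therefore $\bar u=u$.
\end{proof}

For the pair $(V^\e,H^\e)$, it is classical that the two flows are the laws of the strong solutions of \eqref{eq:sde} and of the associated McKean--Vlasov SDE. For compactly supported data, Lemmas~\ref{lem:path} and~\ref{lem:mean} below bound their fourth moments uniformly in $\e$. So they converge to the flows for $(V,H)$, and by \eqref{eq:contr} this extends to all data in $\P_2(\Omega^N)$ and $\P_2(\Omega)$. In particular, $\mu^N(t)$ depends linearly on $\mu_0^N$. Relative entropy is jointly lower semicontinuous. It is therefore enough to prove \eqref{eq:global}, \eqref{eq:local} and \eqref{eq:forward} for $(V^\e,H^\e)$, with constants independent of $\e$. We do so, and drop the superscript $\e$.

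After a translation, a ball $\{|x|\le c_0\}$ with $c_0\le1$ lies in the interior of $\Omega$. Set
\[
\kappa=2-\lambda,\qquad v=V+\frac\kappa2|x|^2,\qquad h=H+\frac\kappa2|x|^2,\qquad\alpha=1-\frac1p,\qquad w=(1+h)^\alpha .
\]
The functions $v,h$ are convex and nonnegative. Uniformly in $\e$, we have $v\le C$ on $\{|x|\le c_0\}$ and
\begin{equation}\label{eq:h}
|x|^2\le h(x)\le C\jp x^p,\qquad h(x+y)\le C(1+h(x)+h(y)).
\end{equation}
Indeed, the doubling inequality is preserved by adding a nonnegative quadratic and by inf-convolution with one. We deduce
\begin{equation}\label{eq:w}
\jp x\le w(x)\le C\jp x^{p-1},\qquad w(x+y)\le C(w(x)+w(y)),\qquad|\nabla h|+|\nabla H|\le Cw .
\end{equation}
For the last bound, take $|a|=(1+h(x))^{1/p}$ in $a\cdot\nabla h(x)\le h(x+a)\le C(1+h(x)+|a|^p)$.

\section{Pathwise consequences of convexity}\label{sec:convex}
The aim of this section is to bound each particle in terms of its own initial position and its own noise. Up to the end of Section~\ref{sec:global}, constants depend on $\rho_0$ only through its second moment.

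\subsection{Bounds for one particle}
Given a Brownian path $B$, let $K$ be the $\frac13$-H\"older seminorm of $\sqrt2B$ on $[0,T]$. Let $\bar B$ be the piecewise linear interpolation of $\sqrt2B$ on $1+\lfloor T(K/c_0)^3\rfloor$ equal intervals. Then $\chi=\sqrt2B-\bar B$ satisfies $|\chi|\le c_0$, and the Lipschitz constant $\ell\le C(1+K)^3$ of $\bar B$ has moments of all orders. To a particle with initial position $X_0$ and noise $B$ we attach the variable
\[
\xi=\jp{X_0}+\ell .
\]

\begin{lemma}\label{lem:path}
Let $(\nu_t)$ be a continuous, possibly random, curve in $\P_2(\R^d)$, and let
\[
dX_t=-(\nabla V+\nabla H*\nu_t)(X_t)\,dt+\sqrt2\,dB_t .
\]
With $\Theta_t=\xi+\int_0^t\nu_s(w)\,ds$, we have for all $t\le T$
\[
\sup_{s\le t}\jp{X_s}\le C\Theta_t,\qquad\int_0^t(v+h)(X_s)\,ds\le C\Theta_t^2,\qquad\int_0^tw(X_s)^2\,ds\le C\Theta_t^p .
\]
The same holds for the equation without noise, with $\ell=0$.
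\end{lemma}
\begin{proof}
The path $x=X-\chi$ is Lipschitz. If $m_t$ is the mean of $\nu_t$, then
\begin{equation}\label{eq:ode}
\dot x=-\nabla v(X)-\nabla h*\nu_t(X)+\kappa(2X-m_t)+\dot{\bar B}.
\end{equation}
Convexity gives $x\cdot\nabla v(X)\ge v(X)-v(\chi)\ge v(X)-C$. We claim that, for every $y$,
\[
x\cdot\nabla h(X-y)\ge c(1+h(X))-C\jp xw(y).
\]
If $1+h(y)\le c'(1+h(X))$ with $c'$ small, this follows from $x\cdot\nabla h(X-y)\ge h(X-y)-h(\chi-y)$ and \eqref{eq:h}. Otherwise $1+h(X)\le C\jp Xw(X)\le C\jp xw(y)$, while monotonicity gives $x\cdot\nabla h(X-y)\ge x\cdot\nabla h(\chi-y)\ge-C|x|w(y)$. This proves the claim. Consequently
\[
\jp x\frac d{dt}\jp x+c(1+v+h)(X)\le C\jp x^2+C\jp x\big(\ell+\nu_t(w)\big).
\]
Dividing by $\jp x$ and using Gronwall's lemma gives the first bound, and integrating then gives the second. For the third, multiply by $\jp x^{p-2}$ before integrating, and use $w(X)^2\le C(1+h(X))\jp x^{p-2}$.
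\end{proof}

\begin{lemma}\label{lem:mean}
Let $\nu_t$ be either $\rho_t$ or the empirical measure of \eqref{eq:sde}. Let $\Av$ denote the expectation in the first case and the average over the particles in the second. Then
\[
\sup_{t\le T}\nu_t(|\cdot|^2)\le C\Av\xi^2,\qquad\int_0^T\!\nu_t(h)\,dt\le C(\Av\xi^2)^{\frac p2},\qquad\int_0^T\!\nu_t(w)\,dt\le C(\Av\xi^2)^{\frac{p-1}2}.
\]
\end{lemma}
\begin{proof}
Multiply \eqref{eq:ode} by $x$ and average. We symmetrize the interaction term, using that $\nabla h$ is odd and that $(x-x')\cdot\nabla h(X-X')\ge h(X-X')-h(\chi-\chi')$ for any two particles. This yields
\[
\frac d{dt}\Av|x|^2+\iint h(y-y')\,d\nu_t\,d\nu_t\le C\Av(1+|x|^2+\ell^2).
\]
Hence the second moments, and the time integral of the double integral, are at most $C\Av\xi^2$. By \eqref{eq:h} and Jensen's inequality, $\nu_t(h)\le C\iint h(y-y')\,d\nu_t\,d\nu_t+C\jp{m_t}^p$. This gives the second bound, and the third follows from it by Jensen's inequality.
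\end{proof}

\subsection{A family of particle systems}
Let $(X_0^i,B^i)_{i\le N}$ be independent, with $X_0^i\sim\rho_0$ independent of $B^i$. The associated variables $\xi_i$ are i.i.d. Put
\[
b_t=-\nabla V-\nabla H*\rho_t,\qquad G_t(x,y)=\nabla H*\rho_t(x)-\nabla H(x-y),
\]
so that
\begin{equation}\label{eq:G}
\int G_t(x,y)\,d\rho_t(y)=0,\qquad|G_t(x,y)|\le C\big(w(x)+w(y)+\rho_t(w)\big).
\end{equation}
Let $Y^i$ solve $dY^i=b_t(Y^i)\,dt+\sqrt2\,dB^i$ with $Y^i_0=X^i_0$. These processes are independent, and we call their common law $\sQ$. By the two lemmas,
\begin{equation}\label{eq:Y}
\sup_{t\le T}\jp{Y^i_t}\le C\xi_i,\qquad\int_0^Tw(Y_t^i)^2\,dt\le C\xi_i^p .
\end{equation}

For $n\le N$ let $X^{(n)}=(X^1,\dots,X^n)$ solve, with the same data,
\begin{equation}\label{eq:nsys}
dX^i=\Big(b_t(X^i)+\frac1N\sum_{j\le n}G_t(X^i,X^j)\Big)dt+\sqrt2\,dB^i,\qquad i\le n,
\end{equation}
and call its law $\sP_n$. Since $\nabla H(0)=0$, the case $n=N$ is \eqref{eq:sde}. Each coordinate satisfies the equation of Lemma~\ref{lem:path} with $\nu_t=\frac1N\sum_{j\le n}\delta_{X_t^j}+(1-\frac nN)\rho_t$.

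The drift in \eqref{eq:nsys} is minus the gradient of a $2\lambda$-convex function on $\R^{dn}$. This gives the usual coupling estimate: if $X'$ solves \eqref{eq:nsys} with the same data and an additional drift $-D_t$, then
\begin{equation}\label{eq:sync}
\sup_{t\le T}|X^{(n)}_t-X'_t|\le C\int_0^T|D_t|\,dt .
\end{equation}
In particular,
\begin{equation}\label{eq:Delta}
\Delta_n:=\sup_{t\le T}|X^{(n)}_t-(Y_t^1,\dots,Y_t^n)|\le C\int_0^T|D_t|\,dt,\qquad D^i_t=\frac1N\sum_{j\le n}G_t(Y^i_t,Y^j_t).
\end{equation}

\section{Regularization of the force and proof of Theorem~\ref{thm:global}}\label{sec:global}
The exponent $4-4/p=4\alpha$ comes from the following estimate.

\begin{lemma}\label{lem:reg}
If $\rho_0$ has compact support, then $\omega(t)=\rho_t(w^2)^{1/2}$ satisfies
\[
\omega(t)\le Ct^{-\alpha}\rho_0(\jp\cdot^{4\alpha})^{1/2},\qquad0<t\le T .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Y}, $\omega$ is continuous on $[0,T]$.

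\medskip
\textit{Step 1.} We show that $|\dot\rho|(t)\le C/t$ for a.e.\ $t$.

The second moments are bounded, so $\F^{MF}[\rho_t]\ge-C$. Take $s=0$ in \eqref{eq:EVI}, with $\nu$ uniform on $\{|x|\le c_0\}$. As the free energy decreases, we get $\F^{MF}[\rho_t]\le C/t$. The identity in \eqref{eq:contr} now gives $\int_{t/2}^t|\dot\rho|^2\le C/t$, and the inequality in \eqref{eq:contr} gives $|\dot\rho|(t)\le C|\dot\rho|(s)$ for a.e.\ $s<t$. The claim follows.

\medskip
\textit{Step 2.} We estimate the energy of a particle without noise.

Let $Y=Y^1$, let $\dot y=b_t(y)$ with $y_0=Y_0$, and set $U_t=v+h*\rho_t$ and $u(t)=1+U_t(y_t)$. The mean $m_t$ of $\rho_t$ is bounded. By Jensen's inequality and \eqref{eq:h},
\[
c(1+h(y_t))\le u(t)\le C\big(1+(v+h)(y_t)+\rho_t(h)\big).
\]
Lemmas~\ref{lem:path} and~\ref{lem:mean} therefore give $\jp{y_t}\le C\jp{Y_0}$ and $\int_0^Tu\le C\jp{Y_0}^2$. By convexity and \eqref{eq:w},
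\[
|U_t(y)-U_s(y)|\le C\big(w(y)+\omega(s)+\omega(t)\big)\,d_2(\rho_s,\rho_t).
\]
So $u$ is locally Lipschitz on $(0,T]$. Since $\dot y=-\nabla U_t(y)+\kappa(2y-m_t)$, we have $\nabla U_t(y)\cdot\dot y\le C\jp y^2$. Together with Step 1 and $w(y_t)\le Cu(t)$, this gives
\[
u'(t)\le C\jp{Y_0}^2+\frac Ct\big(u(t)+\omega(t)\big).
\]
Choose $s\in[t/2,t]$ with $u(s)\le C\jp{Y_0}^2/t$, and apply Gronwall's lemma on $[s,t]$. We obtain
\[
1+h(y_t)\le C\Big(\frac{\jp{Y_0}^2}t+\sup_{[t/2,t]}\omega\Big).
\]

\medskip
\textit{Step 3.} We restore the noise.

The drift $b_t$ is one-sided Lipschitz, so It\^o's formula gives $\E|Y_t-y_t|^{2p}\le C$. Hence $\omega(t)\le C+C\|w(y_t)\|_2$ by \eqref{eq:w}. By Step 2, the finite number $\omega^*=\sup_{t\le T}t^\alpha\omega(t)$ satisfies $\omega^*\le C\|\jp{Y_0}^{2\alpha}\|_2+C(\omega^*)^\alpha$. Since $\alpha<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
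Let first $\rho_0$ have compact support and $\mu_0^N=\rho_0^{\otimes N}$. Given $Y^i$, the terms with $j\ne i$ in \eqref{eq:Delta} are independent and centered. So \eqref{eq:G} gives $\E|D_t|^2\le C\omega(t)^2$. By Minkowski's inequality and Lemma~\ref{lem:reg},
\begin{equation}\label{eq:compact}
\sup_{t\le T}d_2(\mu^N(t),\rho_t^{\otimes N})\le\|\Delta_N\|_2\le C\int_0^T\omega\,dt\le C\rho_0(\jp\cdot^{4\alpha})^{1/2}.
\end{equation}
For general $\rho_0$, apply \eqref{eq:compact} to its image under $x\mapsto x\one_{|x|\le R}$, and use the contraction \eqref{eq:contr} for both flows. The left-hand side of \eqref{eq:global} is then at most
\[
C\Big(\frac{d_2^2(\mu_0^N,\rho_0^{\otimes N})+1}N+\int_{|x|>R}|x|^2\,d\rho_0+\frac1N\int_{|x|\le R}|x|^{4\alpha}\,d\rho_0\Big).
\]
Take $R^{4\alpha-2}=N$ if $p>2$, and let $R\to\infty$ if $p=2$. This proves \eqref{eq:global}. If $2\le m<4\alpha$, then $N^\gamma\min\{|x|^2,|x|^{4\alpha}/N\}$ is at most $|x|^m$ and tends to $0$ pointwise. This gives \eqref{eq:gamma}.

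Finally, for the original potentials, let $E_N(\rho)$ be the left-hand side of \eqref{eq:global} for the data $\rho$ and $\rho^{\otimes N}$. We have shown that $E_N(\rho)\to0$. By \eqref{eq:contr}, $E_N(\rho)\le C(E_N(\delta_0)+\rho(|\cdot|^2))$ with $C$ independent of $\rho$. Hence $\int E_N\,d\Pi\to0$. Now \eqref{eq:CDP} follows from the linearity of the $N$-particle flow, the joint convexity of $d_2^2$ and \eqref{eq:contr}.
\end{proof}

\section{Decoupling $k$ particles}\label{sec:cavity}
In this section and the next we fix $r\ge4$ and assume that $\rho_0$ has a finite moment of order $rp/2$, that is, $\xi_1^{p/2}\in L^r$. Constants may now depend on $r$ and $\rho_0$. They never depend on $N,n,k,t$ or $\e$.

By \eqref{eq:G}, \eqref{eq:Y} and the Marcinkiewicz--Zygmund inequality in a Hilbert space, every fixed path $x$ and index set $J$ satisfy
\begin{equation}\label{eq:MZ}
\Big\|\,\big\|\textstyle\sum_{j\in J}G(x,Y^j)\big\|_{L^2(0,t)}\Big\|_r\le C\sqrt{|J|}\,\big(1+\|w(x)\|_{L^2(0,t)}\big).
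\end{equation}
Using this conditionally on $Y^i$ in \eqref{eq:Delta}, and \eqref{eq:G} for the term $j=i$, we obtain
\begin{equation}\label{eq:Deltar}
\Big\|\int_0^T|D_t|^2\,dt\Big\|_{r/2}\le C,\qquad\|\Delta_n\|_r\le C.
\end{equation}

\subsection{Domination by independent variables}
For a family $x=(x^j)$ of at most $N$ paths, set
\[
\tau(x)=T\wedge\inf\Big\{t:\ \Big\|\frac1N\sum_jw(x^j)\Big\|_{L^2(0,t)}\ge\Lambda\Big\}.
\]
This stopping time is symmetric in the paths, and it can only increase when paths are removed.

\begin{lemma}\label{lem:loc}
There is $\Lambda$ such that, for all $n\le N$, the time $\tau=\tau(X^{(n)})$ satisfies $\mathbb P(\tau<T)\le CN^{-r/2}$ and
\begin{equation}\label{eq:dom}
\sup_{t\le\tau}\jp{X^j_t}\le C\xi_j,\qquad\|w(X^j)\|_{L^2(0,\tau)}\le C\xi_j^{p/2},\qquad j\le n.
\end{equation}
\end{lemma}
\begin{proof}
For any $\Lambda$, Lemmas~\ref{lem:path} and~\ref{lem:mean} give \eqref{eq:dom} with a constant $C_\Lambda$. If $\xi_j\le L$, then on $[0,\tau]$
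\[
w(X^j)\le Cw(Y^j)+C_{\Lambda,L}|X^j-Y^j|,
\]
with $C$ independent of $\Lambda$ and $L$. Indeed, use \eqref{eq:w} when $|X^j-Y^j|\le1$, and \eqref{eq:dom} otherwise. On $\{\tau<T\}$, Minkowski's inequality and \eqref{eq:Y} then give
\[
\Lambda\le\frac{C_1}N\sum_{j\le N}\xi_j^{p/2}+\frac{C_\Lambda}N\sum_{j\le N}\xi_j^{p/2}\one_{\xi_j>L}+\frac{C_{\Lambda,L}}{\sqrt N}\Delta_n,
\]
where $C_1$ is independent of $\Lambda$ and $L$. Choose $\Lambda=C_1\E\xi_1^{p/2}+4$, and then $L$ so that the second term has mean at most $1$. On $\{\tau<T\}$, either one of the first two terms exceeds its mean by at least $1$, or the third is at least $1$. Each of these events has probability $O(N^{-r/2})$, by the Marcinkiewicz--Zygmund inequality and \eqref{eq:Deltar}.
\end{proof}

We fix this $\Lambda$. Force fields will be measured along an independent path of law $\sQ$. For an interval $I\subset[0,T]$, let $\|\cdot\|_I$ be the norm of the Banach space $L^r(\sQ;L^2(I;\R^d))$. To a path $x^j$ and a family $x$ we associate the following elements of this space:
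\[
g(x^j)(y,s)=G_s(y_s,x^j_s),\qquad F(x)(y,s)=\one_{s<\tau(x)}\sum_jg(x^j)(y,s).
\]
By \eqref{eq:G}, \eqref{eq:Y} and the definition of $\tau$,
\begin{equation}\label{eq:crude}
\int g\,d\sQ=0,\qquad\|F(x)\|_{[0,T]}\le CN .
\end{equation}
The fluctuation and the bias of the field are the finite numbers
\[
\fa(I)=\max_{n\le N}\big(\E\|F(X^{(n)})\|_I^r\big)^{1/r},\qquad\fb(I)=\max_{n\le N}\|\E F(X^{(n)})\|_I .
\]
Both are subadditive in $I$. We abbreviate $\fa_t=\fa([0,t])$ and $\fb_t=\fb([0,t])$.

\subsection{The change of measure}
Fix $1\le k\le n\le N$ and $t\le T$. Write a family of $n$ paths as $x=(y,x')$, where $y$ consists of the first $k$ paths. We compare
\[
\sP=\sP_n\qquad\text{with}\qquad\sR=\sQ^{\otimes k}\otimes\sP_{n-k}.
\]
The initial laws agree, and the drift of $\sP$ minus that of $\sR$ is
\[
D^i=\frac1N\sum_{j\le n}G(x^i,x^j)\quad(i\le k),\qquad D^j=\frac1N\sum_{i\le k}G(x^j,x^i)\quad(j>k).
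\]
Both drifts are Lipschitz, so Girsanov's theorem applies. The density process of $\sP$ with respect to $\sR$ is $Z_s=\exp(M_s-\frac12[M]_s)$. Here $M_s=2^{-1/2}\int_0^sD\cdot dB$, with $B$ the driving Brownian motion under $\sR$, and $[M]$ is the quadratic variation. Set
\[
\tau'=t\wedge\tau(x'),\qquad q=[M]_{\tau'},\qquad\sigma=t\wedge\tau(x)\wedge\inf\{s:|M_s|\vee[M]_s\ge1\}\le\tau',
\]
\[
Z=Z_\sigma\in[\tfrac15,3],\qquad z=\E_\sR[Z\,|\,y],\qquad\eta=\frac{k(\fa_t^2+N)}{N^2}\ge\frac kN .
\]
The event $A=\{\tau(x)\ge t\}$ contains $\{\sigma=t\}$. So an integrable function $\Phi$ of the paths up to time $t$ satisfies
\begin{equation}\label{eq:transfer}
\E_\sP[\one_A\Phi]=\E_\sR[Z\Phi]-\E_\sR[Z\Phi;\sigma<t]+\E_\sP[\one_A\Phi;\sigma<t].
\end{equation}

\begin{lemma}\label{lem:cavity}
With norms taken under $\sR$,
\begin{itemize}
\item[(i)] $\|q\|_{r/2}\le C\eta$ and $\|Z-1\|_r\le C\sqrt\eta$;
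\item[(ii)] $\sP(\sigma<t)+\sR(\sigma<t)\le C\min\{\eta^{r/2},\eta^2\}$;
\item[(iii)] $\|\E_\sR[M_{\tau'}\,|\,y]\|_2+\|z-1\|_2\le C(\eta+\sqrt k\,\fb_t/N)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $i\le k$ and $s<t$,
\begin{equation}\label{eq:split}
\one_{s<\tau'}ND^i_s=F(x')(x^i,s)+\one_{s<\tau'}\sum_{j\le k}G_s(x_s^i,x_s^j).
\end{equation}
Under $\sR$, the path $x^i$ has law $\sQ$ and is independent of $x'$. So $\|ND^i\|_{L^2(0,\tau')}$ has $L^r$ norm at most $\fa_t+C\sqrt k$, by \eqref{eq:MZ}. For $j>k$, apply \eqref{eq:MZ} conditionally on $x'$, and then \eqref{eq:dom}. This bounds the $L^r$ norm of $\|ND^j\|_{L^2(0,\tau')}$ by $C\sqrt k$. Summing the squares gives $\|q\|_{r/2}\le C\eta$. Since $|Z-1|\le C(|M_\sigma|+[M]_\sigma^{1/2})$, the second bound follows from the Burkholder--Davis--Gundy (BDG) inequality.

(ii) The measures $\sP$ and $\sR$ are comparable on events determined at time $\sigma$. We have
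\[
\{\sigma<t\}\subset\{\sigma=\tau(x)<t\}\cup\Big\{\sup_{s\le\tau'}|M_s|\ge1\Big\}\cup\{q\ge1\}.
\]
The first event is determined at time $\sigma$ and has $\sP$-probability at most $CN^{-r/2}\le C\eta^{r/2}$. The other two have $\sR$-probability at most $C\eta^{r/2}$, by (i) and BDG. This gives the bound $C\eta^{r/2}$ under $\sR$, and hence under $\sP$. The bound $C\eta^2$ follows because $r\ge4$ and probabilities are at most $1$.

(iii) Given $y$, the $B^j$ with $j>k$ are still Brownian motions. Their stochastic integrals therefore do not contribute to $\E_\sR[M_{\tau'}|y]$. The $B^i$ with $i\le k$ are functions of $y$, and in their integrals we integrate out $x'$. By \eqref{eq:split},
\[
\E_\sR[M_{\tau'}\,|\,y]=\frac1{\sqrt2N}\sum_{i\le k}\int_0^t\Big((\E_\sR F(x'))(x^i,s)+\sR(s<\tau')\sum_{j\le k}G_s(x_s^i,x_s^j)\Big)\cdot dB^i_s .
\]
By It\^o's isometry, the squared $L^2$ norm of this variable is at most $Ck(\fb_t^2+k)/N^2$. Next, $|Z-1-M_\sigma|\le C(M_\sigma^2+[M]_\sigma)$, so $\|Z-1-M_\sigma\|_2\le C\|q\|_2\le C\eta$ by BDG. Finally,
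\[
\|M_{\tau'}-M_\sigma\|_2^2\le\E_\sR[q;\sigma<t]\le\|q\|_2\,\sR(\sigma<t)^{1/2}\le C\eta^2 .
\]
Thus $\|Z-1-M_{\tau'}\|_2\le C\eta$, and conditioning on $y$ gives the bound for $z-1$.
\end{proof}

\section{Fluctuations and bias of the force field}\label{sec:fluct}
The goal of this section is the following estimate.

\begin{proposition}\label{prop:field}
We have $\fa_T\le C\sqrt N$ and $\fb_T\le C$.
\end{proposition}

To work with exactly $r$ moments we will truncate at a random level. This requires a classical maximal inequality.

\begin{lemma}\label{lem:max}
Let $\zeta_1,\dots,\zeta_N$ be positive i.i.d.\ variables in $L^r$. Then
\[
\Xi=\sup_{u\ge0}\Big|\sum_j\big((\zeta_j-u)_+-\E(\zeta_j-u)_+\big)\Big|\qquad\text{satisfies}\qquad\|\Xi\|_r\le C\sqrt N\|\zeta_1\|_r .
\]
\end{lemma}
\begin{proof}
By symmetrization it suffices to bound $\sup_u|\sum_js_j\zeta_j(1-u/\zeta_j)_+|$, where the $s_j$ are independent random signs. Condition on the $\zeta_j$ and order them decreasingly. The weights $(1-u/\zeta_j)_+$ lie in $[0,1]$ and are nonincreasing in $j$. Summation by parts bounds the supremum by $\max_m|\sum_{j\le m}s_j\zeta_j|$. By the inequalities of Doob and Khintchine, its $L^r$ norm is at most $C\|\sum_j\zeta_j^2\|_{r/2}^{1/2}$.
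\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
We advance over intervals $I=[t_0,t]$ of length at most $\delta$. Until $\delta$ is chosen in Step 3, no constant depends on it.

Put $\xi_{j,\delta}=\min\{\xi_j^{p/2},\sqrt\delta\,\xi_j^{p-1}\}$ and $\zeta_j=C(\xi_{j,\delta}+\|\xi_{j,\delta}\|_r)$. Fix $1\le n\le N$, and write $X=X^{(n)}$, $A=\{\tau(X)\ge t\}$ and $\|\cdot\|=\|\cdot\|_I$. If the constant in $\zeta_j$ is large enough, then \eqref{eq:w}, \eqref{eq:G}, \eqref{eq:Y} and \eqref{eq:dom} give
\begin{equation}\label{eq:zeta}
\|g(Y^j)\|\le\zeta_j,\qquad\one_A\|g(X^j)\|\le\zeta_j .
\end{equation}
The $\zeta_j$ are i.i.d., and $\theta=\|\zeta_1\|_r$ tends to $0$ with $\delta$ by dominated convergence. We assume $\theta\le1$ and set
\[
a=\fa(I)+\fa_{t_0}+\sqrt N .
\]

\textit{Step 1.} We reduce the fluctuation to a truncated one-particle expectation.

Define $J(f)(y)=\|f(y)\|_{L^2(I)}^{r-2}f(y)$, and let $(\cdot,\cdot)$ be the duality pairing. Then $(f,J(f))=\|f\|^r$, and H\"older's inequality gives
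\[
|(g,J(f))|\le\|g\|\|f\|^{r-1},\qquad|(g,J(f)-J(f-g))|\le C\|g\|^2(\|f\|+\|g\|)^{r-2}.
\]
Let $\varphi(g,f)$ be the number $(g,J(f))$ truncated at the levels $\pm\theta N\|f\|^{r-2}$. Then
\begin{equation}\label{eq:trunc}
|(g,J(f))-\varphi(g,f)|\le\|f\|^{r-2}\big(\|g\|\|f\|-\theta N\big)_+ .
\end{equation}
Write $g_j=g(X^j)$, $\Sigma=\sum_{j\le n}g_j$ and $s=\|\Sigma\|$. On $A$ we have $\Sigma=F(X)$ on $I$, so $\|\one_As\|_r\le a$. Starting from $s^r=\sum_j(g_j,J(\Sigma))$, we find that on $A$
\begin{equation}\label{eq:expand}
s^r\le\sum_j\varphi(g_j,\Sigma-g_j)+Cs^{r-2}\sum_j(\zeta_js-\theta N)_++C\sum_j\zeta_j^2(s+\zeta_j)^{r-2}.
\end{equation}
Here we used \eqref{eq:zeta}, \eqref{eq:trunc} and the inequality
\[
(s+\zeta)^{r-2}(\zeta s+\zeta^2-\theta N)_+\le Cs^{r-2}(\zeta s-\theta N)_++C\zeta^2(s+\zeta)^{r-2},
\]
which is checked separately for $\zeta\le s$ and $\zeta>s$.

Since $\E(\zeta_1-u)_+\le\theta^2/u$, the choice $u=\theta N/s$ in Lemma~\ref{lem:max} gives
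\[
\sum_j(\zeta_js-\theta N)_+\le\theta s^2+s\,\Xi .
\]
We take expectations in \eqref{eq:expand}, using exchangeability and H\"older's inequality. On $A^c$ we use \eqref{eq:crude} and Lemma~\ref{lem:loc}, which contribute $CN^{r/2}$. As $a\ge\sqrt N$, the result is
\begin{equation}\label{eq:step1}
\E\|F(X)\|^r\le N\big|\E[\one_A\varphi(g_1,\Sigma-g_1)]\big|+C\theta a^r+C\sqrt N\,a^{r-1}.
\end{equation}

\medskip
\textit{Step 2.} We bound the first term in \eqref{eq:step1} by $C\theta a^r$.

Use Lemma~\ref{lem:cavity} with $k=1$, so that $\eta\le a^2/N^2$. Set $g=g(x^1)$, $f=F(x')$ and $\Phi=\varphi(g,f)$. On $A$ we have $\tau(x')\ge t$, so $f=\Sigma-g_1$ on $I$. The expectation in question is therefore $\E_\sP[\one_A\Phi]$, and we apply \eqref{eq:transfer}.

Under $\sR$, the variables $g$ and $f$ are independent, $g$ is centered, $\E_\sR\|g\|^r\le\theta^r$ and $\E_\sR\|f\|^r\le a^r$. In particular $\E_\sR(g,J(f))=0$. By \eqref{eq:trunc} and Lemma~\ref{lem:cavity}(i),
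\[
|\E_\sR\Phi|\le\frac{\E_\sR[\|g\|^2\|f\|^r]}{\theta N}\le\frac{\theta a^r}N,\qquad|\E_\sR[(Z-1)\Phi]|\le\|Z-1\|_r\,\theta a^{r-1}\le\frac{C\theta a^r}N .
\]
For the last two terms of \eqref{eq:transfer}, use $|\Phi|\le\theta N\|f\|^{r-2}$. Under $\sP$, the $L^r$ norm of $\one_A\|f\|$ is at most $a+\theta\le2a$. By H\"older's inequality and Lemma~\ref{lem:cavity}(ii), both terms are bounded in absolute value by $C\theta Na^{r-2}\eta\le C\theta a^r/N$.

\medskip
\textit{Step 3.} We conclude for $\fa$.

Maximizing over $n$ and using Young's inequality, we get $\fa(I)^r\le C_2\theta a^r+C_\theta N^{r/2}$. Let $C_3$ be the constant of Lemma~\ref{lem:cavity}(iii). Fix $\delta$ so that $C_2\theta\le2^{-r}$ and $C_3\theta\le\frac12$. Then $\fa(I)\le a/2+C\sqrt N$, and hence $\fa_t\le2\fa_{t_0}+C\sqrt N$. After $\lceil T/\delta\rceil$ steps we obtain $\fa_T\le C\sqrt N$.

\medskip
\textit{Step 4.} We estimate the bias.

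Now $\eta\le C/N$ for $k=1$. By exchangeability, \eqref{eq:crude} and Lemma~\ref{lem:loc},
\[
\|\E F(X)\|\le N\|\E_\sP[\one_Ag(x^1)]\|+C .
\]
Apply \eqref{eq:transfer} to $\Phi=g(x^1)$. The last two terms have norm at most $C/N$, by \eqref{eq:zeta}, Lemma~\ref{lem:cavity}(ii) and the Cauchy--Schwarz inequality. The first term equals $\int(z-1)g\,d\sQ$, whose norm is at most $\theta\|z-1\|_2\le C_3\theta(\eta+\fb_t/N)$. So $\fb(I)\le\frac12\fb_t+C$, which gives $\fb_t\le2\fb_{t_0}+C$. Iterating, $\fb_T\le C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}
We use Section~\ref{sec:cavity} with $r=4$, $n=N$ and $t=T$. Let $\tilde\sP=Z\sR$, and let $\sP^k$ and $\tilde\sP^k=z\sQ^{\otimes k}$ be the laws of the first $k$ paths under $\sP$ and $\tilde\sP$. By Proposition~\ref{prop:field} we have $\eta\le Ck/N$, so Lemma~\ref{lem:cavity} gives
\begin{equation}\label{eq:all}
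\|q\|_2+\|\E_\sR[M_{\tau'}\,|\,y]\|_2+\|z-1\|_2+\sP(\sigma<T)^{1/2}\le C\frac kN .
\end{equation}
Let $X=X^{(N)}$. The measure $\tilde\sP$ is the law of the process $\tilde X$ that equals $X$ up to time $\sigma=\sigma(X)$, and afterwards follows the drift of $\sR$ with the same noise. Relative entropy decreases under projections, so the entropy bounds need only be proved for $\sP^k$ and $\sQ^{\otimes k}$.

\medskip
\textit{Step 1.} The reversed entropy.

Let $z_T=\E_\sR[Z_T|y]$ be the density of $\sP^k$ with respect to $\sQ^{\otimes k}$. Since $\|z_T-z\|_1\le\|Z_T-Z\|_1\le2\sP(\sigma<T)$,
\[
\|\sqrt{z_T}-1\|_2\le\|z_T-z\|_1^{1/2}+\|z-1\|_2\le Ck/N .
\]
The event $A'=\{\tau(x')=T\}$ is independent of $y$ under $\sR$, and $\pi=\sR(A')\ge1-CN^{-2}$. If $\pi\ge\frac12$, Jensen's inequality on $A'$ gives
\[
\log z_T\ge\log\pi+\pi^{-1}\E_\sR\big[\one_{A'}(M_{\tau'}-q/2)\,\big|\,y\big].
\]
By the conditional Cauchy--Schwarz inequality, $\|\E_\sR[(1-\one_{A'})M_{\tau'}|y]\|_2\le\sqrt{1-\pi}\,\|M_{\tau'}\|_2\le C/N$. With \eqref{eq:all}, this shows that $\|(\log z_T)_-\|_2\le Ck/N$. The elementary inequality $u-1-\log u\le2(\sqrt u-1)^2+\frac12(\log u)_-^2$ now yields
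\[
\Ent(\sQ^{\otimes k}\,|\,\sP^k)=\E_\sR[z_T-1-\log z_T]\le Ck^2/N^2 .
\]
If $\pi<\frac12$, then $N$ is bounded. In that case we use $\Ent(\sQ^{\otimes N}\,|\,\sP)\le C$, which follows from Girsanov's theorem and \eqref{eq:Deltar}. The total variation bound follows by Pinsker's inequality.

\medskip
\textit{Step 2.} The Wasserstein distance.

We first use the argument of \cite{DGW}. The measures $\tilde\sP^k$ and $\sQ^{\otimes k}$ have the same initial law. So under $\tilde\sP^k$ the paths solve the equation of $\sQ^{\otimes k}$ with an additional adapted drift $u$, and
\[
\frac14\E\int_0^T|u|^2\,dt=\Ent(\tilde\sP^k\,|\,\sQ^{\otimes k})\le\|z-1\|_2^2 .
\]
As $b_t$ is one-sided Lipschitz, synchronous coupling shows that the law of $(\tilde X^1_t,\dots,\tilde X_t^k)$ is within $Ck/N$ of $\rho_t^{\otimes k}$ in $d_2$, for every $t\le T$. It remains to prove
\begin{equation}\label{eq:XX}
\E|X^i_t-\tilde X^i_t|^2\le Ck/N^2,\qquad i\le k .
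\end{equation}

Let $\Gamma_i=\sup_{s\le\tau(X)}|X^i_s-Y^i_s|$. Let $X'$ be the system \eqref{eq:nsys} built from the data with indices $2,\dots,N$. The pair $(Y^1,X')$ has the law $\sR$ for $k=1$. On $\{\tau(X')=T\}$, \eqref{eq:sync} bounds $\Gamma_1^2$ by $C$ times the corresponding variable $q$, whose $L^2$ norm is at most $C/N$. The complementary event has probability at most $CN^{-2}$ and is independent of $\xi_1$, and $\Gamma_1\le C\xi_1$ always. Hence $\E\Gamma_i^4=\E\Gamma_1^4\le CN^{-2}$.

If $\sigma\ge t$, then $\tilde X_t=X_t$. Otherwise $\tilde X^i$ and $Y^i$ solve the same equation on $[\sigma,t]$, and $\sigma\le\tau(X)$. So $|\tilde X^i_t-Y^i_t|\le C\Gamma_i$. It follows that
\[
|X^i_t-\tilde X_t^i|\le C\Gamma_i\one_{\sigma<T}+|X^i_t-Y^i_t|\one_{\tau(X)<T}.
\]
The first term has second moment at most $Ck/N^2$, by \eqref{eq:all}. The event $\{\tau(X)<T\}$ is symmetric in the particles. So the second term has second moment at most $N^{-1}\E[\Delta_N^2;\tau(X)<T]\le CN^{-2}$, by \eqref{eq:Deltar} and Lemma~\ref{lem:loc}. This proves \eqref{eq:XX}, and with it \eqref{eq:local}.

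\medskip
\textit{Step 3.} The relative entropy.

Assume a moment of order $4p(p-1)\ge4p$, and take $r=8$. For $i\le k$, the variable $q_i=\int_0^T|D^i_t|^2\,dt$ does not depend on $k$, and its law under $\sP$ does not depend on $i$. By \eqref{eq:G} and Lemmas~\ref{lem:path} and~\ref{lem:mean},
\[
q_1\le C\xi_1^p+C\Av\xi^p+C(\Av\xi^2)^{p(p-1)/2},
\]
with averages over the particles. Thus $\E_\sP q_1^4\le C$. Apply Lemma~\ref{lem:cavity} with $k=1$. On $\{\sigma=T\}$ we have $q_1\le2q$, and the complement has probability $O(N^{-4})$. Therefore
\[
\E_\sP q_1^2\le C\E_\sR q^2+CN^{-2}(\E_\sP q_1^4)^{1/2}\le CN^{-2}.
\]

Return to general $k$. Let $\sP^*$ be the law obtained from $\sP$ by switching only the first $k$ drifts to $b$ after time $\sigma$. From then on these $k$ paths evolve autonomously, so their law under $\sP^*$ is $\tilde\sP^k$. By Girsanov's theorem and \eqref{eq:all},
\[
\Ent(\sP^k\,|\,\tilde\sP^k)\le\Ent(\sP\,|\,\sP^*)\le\frac14\sum_{i\le k}\E_\sP[q_i;\sigma<T]\le C\frac{k^2}{N^2}.
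\]
Finally, by the variational formula for the entropy,
\[
\Ent(\sP^k\,|\,\sQ^{\otimes k})=\Ent(\sP^k\,|\,\tilde\sP^k)+\int\log z\,d\sP^k\le2\Ent(\sP^k\,|\,\tilde\sP^k)+\log\big(1+\|z-1\|_2^2\big).
\]
This proves \eqref{eq:forward}.\qed

\section{Examples and proof of Theorem~\ref{thm:sharp}}\label{sec:examples}
In all four examples $\lambda=0$.

\subsection{Proof of (a)}
The standard Gaussian is stationary for \eqref{eq:mve}. The measure $\mu_k^N(t)$ is centered Gaussian with covariance $(\delta_{ij}+2t/N)_{i,j\le k}$. One eigenvalue of this matrix is $1+2tk/N$ and the others equal $1$. The explicit formulas for Gaussian measures give the claim.\qed

\subsection{Proof of (b)}
The idea is that one distant particle, held by the boundary, pushes all the others. Let $\Omega=\{x\in\R^2:x_1\ge0\}$, $a=2-2/p\in(1,2)$ and
\[
H(x)=\max_{s\in\R}\big\{\sgn(s)|s|^ax_1+sx_2-s^2\big\}.
\]
This function is even, convex and positive away from $0$, and $H(R^{2/p}x_1,Rx_2)=R^2H(x)$. So it is comparable to $|x_1|^p+x_2^2$ and satisfies \eqref{eq:doubling} and \eqref{eq:growth}. At $(0,1)$ the maximizer $s=\frac12$ is unique and nondegenerate. Hence $H$ is smooth on a square $\{|x_1|\le t_0,\ |x_2-1|\le t_0\}$ with $0<t_0\le T$, and both of its partial derivatives lie in $[\frac18,1]$ there.

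\medskip
\textit{Step 1.} The system without noise.

Let $N=R^{2-4/p}\ge2$ and $L=R^{2/p}=R^a/N$. Consider the gradient flow $x(t)$ of $W^N$ on $\Omega^N$, with one particle starting at $(0,R)$ and the others at $0$. Up to time $t_0$, the first particle is at a point $u$ and all the others are at a point $y$, where
\[
u_1=0,\qquad\dot u_2=-\tfrac{N-1}N\partial_2H(u-y),\qquad\dot y=\tfrac1N\nabla H(u-y).
\]
Indeed, as long as $u-y$ lies in the rescaled square, the force on $u$ points into the wall, $\dot y_1\in[L/8,L]$ and $|\dot u_2-\dot y_2|\le R$. So $u-y$ does not leave that square before time $t_0$. Let $\bar x_1$ denote the first coordinate of the barycenter. Then $\bar x_1(t_0)\ge t_0L/16$.

For any initial law,
\begin{equation}\label{eq:det}
d_2^2(\mu^N(t),\delta_{x(t)})\le d_2^2(\mu_0^N,\delta_{x(0)})+4Nt .
\end{equation}
For the regularized potentials this follows from It\^o's formula and convexity. It passes to the limit, because the proof of Lemma~\ref{lem:stab} also applies to the gradient flows of the regularized $W^N$ in $\R^{2N}$.

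\medskip
\textit{Step 2.} The initial law.

Since $\gamma<1$, we can choose rapidly increasing integers $N_j=R_j^{2-4/p}$ with $\delta_{N_j}\le4^{-j}$ and $N_j^{\gamma-1}\le4^{-j}$. Let $\rho_0$ spread the mass $\pi_j=2^{-j}R_j^{-m}$ uniformly on $(0,R_j)+[0,1]^2$ for each $j\ge1$, and the remaining mass on $[0,1]^2$. Its moment of order $m$ and its free energy are finite.

Take $N=N_j$ and $R=R_j$. As $N\pi_j\le\frac12$, with probability at least $N\pi_j/2$ exactly one particle starts in the $j$-th square. Conditionally on this event and on the label of that particle, the right-hand side of \eqref{eq:det} is at most $CN$. By linearity of the flow and Chebyshev's inequality, for large $j$,
\[
\mu^N(t_0)\{\bar x_1\ge t_0L/32\}\ge N\pi_j/4 .
\]
Under $\rho_{t_0}^{\otimes N}$, the variable $\bar x_1$ has a fixed mean and variance $O(1/N)$. Since $\bar x_1$ is $N^{-1/2}$-Lipschitz,
\[
\frac1Nd_2^2(\mu^N(t_0),\rho_{t_0}^{\otimes N})\ge cN\pi_jL^2-\frac CN=c\,2^{-j}N^{-\gamma}-\frac CN\ge c'\,2^j\delta_NN^{-\gamma}
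\]
for large $j$.\qed

\subsection{Proof of (c)}
Here a distant particle is deflected by the sampling fluctuations of the others. Fix $m'\in(\max\{m,p\},2p)$ and $0<\beta<\frac14$ with $14\beta<2p-m'$. Take pairwise non-parallel unit vectors $e_j\in\R^2$ and rapidly increasing radii $1=R_1<R_2<\cdots$. Set
\[
H(x)=\max\Big\{|x|^p,\ \sup_j\Big(R_j^{p-1}\big(p|x\cdot e_j|+|x\cdot e_j^\perp|\big)+(\tfrac32-p)R_j^p\Big)\Big\}.
\]
The $j$-th expression exceeds $|x|^p$ only within an annulus $cR_j\le|x|\le CR_j$, and we take these annuli disjoint. Then $|x|^p\le H\le C|x|^p$. Moreover $H$ equals the $j$-th expression on the balls of radius $3c_1R_j$ around $\pm R_je_j$, for some fixed $c_1<\frac14$. Let
\[
\rho_0=\sum_j\frac{\pi_j}2(\delta_{R_je_j}+\delta_{-R_je_j}),\qquad\pi_j=R_j^{-m'}\quad(j\ge2),
\]
where $\pi_1$ is the remaining mass. We require $\sum_{i>j}\pi_iR_i^p\le\pi_j/j$. The radii are chosen one after another. Below, $o(1)$ denotes a quantity that tends to $0$ as $j\to\infty$ if each $R_j$ is large enough in terms of the previous ones.

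Fix $j$, write $R,e,\pi$ for $R_j,e_j,\pi_j$, and set
\[
t=R^{2-p-4\beta},\qquad N=\lfloor R^{p-6\beta}\rfloor,\qquad L=\frac{R^{p-1}t}{\sqrt N}\sim R^\beta\sqrt t=R^{1-p/2-\beta}.
\]
Call a particle \emph{near} if it starts at an atom of index $i<j$. Let $\varrho=\frac14\min_{i<j}R_i|e_i\cdot e^\perp|\in(0,\frac14]$, and define
\[
K=\{x:\operatorname{dist}(x,\{\pm Re\})\le c_1R,\ |x\cdot e^\perp|\le\varrho\},\qquad K'=\{y:|y|\le c_1R,\ |y\cdot e^\perp|\ge2\varrho\}.
\]
A near particle that has moved by at most $\varrho$ lies in $K'$, and
\begin{equation}\label{eq:sign}
-\nabla H(x-y)\cdot e^\perp=R^{p-1}\sgn(y\cdot e^\perp),\qquad x\in K,\ y\in K'.
\end{equation}
We claim that
\begin{equation}\label{eq:sets}
\mu_1^N(t)\big\{|x|\ge\tfrac R2,\ |x\cdot e^\perp|\ge\tfrac L2\big\}\ge c\pi,\qquad\rho_t\big\{|x|>\tfrac R4,\ |x\cdot e^\perp|>\tfrac L4\big\}=o(1)\pi .
\end{equation}
The first set is closed and the second is open. It therefore suffices to prove \eqref{eq:sets} for $H^\e$, uniformly for small $\e$. For such $\e$, \eqref{eq:sign} remains true because $H$ is locally affine near $K-K'$. Also $|\nabla H^\e(x)|\le C\jp x^{p-1}$.

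\medskip
\textit{Step 1.} The particle system.

We have $N\pi=o(1)$, and the signs $\sgn(X_0^i\cdot e^\perp)$ of near particles are independent and symmetric. Hence the following hold together with probability at least $c\pi$:
\begin{itemize}
\item $X_0^1=Re$, all other particles are near, and their signs have sum in $[\sqrt N,2\sqrt N]$;
\item $\sqrt2|B^1|\le L/4$ and $\sqrt2|B^i|\le\varrho/2$ on $[0,t]$ for all $i\ge2$.
\end{itemize}
On this event, stop when $X^1$ leaves $K$ or another particle has moved by $\varrho$. Before that time, and before time $t$, the drift moves a near particle by at most $Ct(R_{j-1}^{p-1}+R^{p-1}/N)=o(1)\varrho$. It moves $X^1$ by at most $CtR^{p-1}=o(1)R$. By \eqref{eq:sign}, the drift of $X^1\cdot e^\perp$ lies in $[L/t,2L/t]$, and $L=o(1)\varrho$. So we do not stop before time $t$, and $X^1_t\cdot e^\perp\ge L/2$. This is the first half of \eqref{eq:sets}.

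\medskip
\textit{Step 2.} The nonlinear process.

By \eqref{eq:Y}, $|\nabla H*\rho_s(x)|\le C\jp x^{p-1}$. So a near particle moves by less than $\varrho$ on $[0,t]$, except with probability $C\exp(-c\varrho^2/t)$. Using \eqref{eq:Y} again, we get for $s\le t$
\[
\int_{\R^2\setminus K'}(R+|y|)^{p-1}\,d\rho_s(y)\le C\sum_{i\ge j}\pi_iR_i^{p-1}+o(1)=o(1).
\]
Since $\rho_s$ is even, the right-hand side of \eqref{eq:sign} integrates to zero over $K'$. Thus $|\nabla H*\rho_s\cdot e^\perp|\le1$ on $K$. With probability $1-o(1)$, a particle starting at $\pm Re$ therefore stays in $K$ and satisfies $|Y_t\cdot e^\perp|\le t+\sqrt2|B_t|\le L/4$. The atoms of index $i>j$ have total mass $o(1)\pi$. This proves the second half of \eqref{eq:sets}.

\medskip
Relative entropy dominates the squared Hellinger distance. So \eqref{eq:sets} gives $\Ent(\rho_t\,|\,\mu_1^N(t))\ge c\pi$, and it also gives $d_2^2(\mu_1^N(t),\rho_t)\ge c\pi L^2$. Finally $N^2\pi\sim R^{2p-m'-12\beta}\to\infty$, and for $p=2$ we have $N^2\pi L^2\sim R^{2p-m'-14\beta}\to\infty$.\qed

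\subsection{Proof of (d)}
The potential will imitate a hard constraint on the diameter at infinitely many scales. Let $K:\R\to[0,\infty]$ be even, convex, lower semicontinuous and finite near $0$. Denote by $\rho_t[K]$ the flow from $\delta_0$ with interaction $K$. It is even by uniqueness. For regular $K$ this implies $x\,(K'*\rho_t)(x)\ge0$, so the fourth moment is at most that of $\sqrt2B_t$. By Lemma~\ref{lem:stab} this bound holds for all $K$, and so that lemma applies to all these flows. The regularized $N$-particle flows satisfy its moment hypothesis too, since $x\cdot\nabla W^N(x)\ge0$.

Let $s=\sqrt{2T/N}$, let $\mathcal N_s$ be the centered Gaussian law of variance $s^2$, and put
\[
\mathcal D_N(\rho)=\inf_{\nu\in\P_2(\R)}d_2(\rho,\nu*\mathcal N_s).
\]
This is a $1$-Lipschitz function of $\rho$. For regular $K$, the barycenter of the particles at time $T$ has law $\mathcal N_s$ and is independent of their relative positions. Hence $\mu^N_1(T)$ has the form $\nu*\mathcal N_s$. Passing to the limit, we get for every $K$
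\begin{equation}\label{eq:DN}
d_2(\mu_1^N(T),\rho_T[K])\ge\mathcal D_N(\rho_T[K]).
\end{equation}

\textit{Step 1.} Suppose that $K$ is Lipschitz on $[-2R,2R]$ and $+\infty$ elsewhere. We show that $N\mathcal D_N(\rho_T[K])\to\infty$.

For $t>0$ the measure $\rho_t[K]$ is even and has finite energy, so it is supported in $[-R,R]$. By \eqref{eq:EVI}, it is also the flow on $\Omega=[-R,R]$ for an even convex Lipschitz extension of $K$. The regularizations of this last problem have uniformly bounded interaction drifts. We compare them with the problem without interaction, whose limit is the Neumann heat flow. Girsanov's theorem and H\"older's inequality give, for small $s$,
\[
\rho_T[K]\big([R-s,\infty)\big)\ge cs^{5/4}.
\]
Suppose that $\mu=\nu*\mathcal N_s$ and $d_2(\mu,\rho_T[K])\le Ls^2$, with $L$ fixed and $s$ small. An optimal coupling moves a mass at most $L^2s^2$ by a distance $s$ or more. Hence $\mu([R-2s,\infty))\ge cs^{5/4}/2$ and $\mu([R+s,\infty))\le L^2s^2$. Shifting the Gaussian by $3s$ and using H\"older's inequality, we find
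\[
cs^{5/4}/2\le\mu([R-2s,\infty))\le C\mu([R+s,\infty))^{3/4}\le C(Ls)^{3/2}.
\]
This is impossible for small $s$, which proves the claim.

\medskip
\textit{Step 2.} We construct $H$.

Start with $H_1=0$. Given a finite even convex $H_j$, let $K_j$ equal $H_j$ on $[-2j,2j]$ and $+\infty$ elsewhere. By Step 1 there is $N_j$ with $N_j\mathcal D_{N_j}(\rho_T[K_j])>j$. By Lemma~\ref{lem:stab} there is $\e_j>0$ such that this inequality remains true for every $K$ as above with $K_j^{\e_j}\le K\le K_j$. Put $H_{j+1}=\max\{H_j,K_j^{\e_j}\}$, which agrees with $H_j$ on $[-2j,2j]$. The increasing limit $H$ of the $H_j$ is finite, even and convex, and $K_j^{\e_j}\le H\le K_j$ for every $j$. By \eqref{eq:DN}, $N_jd_2(\mu_1^{N_j}(T),\rho_T)>j$ for every $j$.\qed

\end{document}
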